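\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CM}{\overline{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\OQ}{\Omega_{\mathbf Q}}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\XX}{\mathbf X}
\newcommand{\NN}{\mathbf N}
\newcommand{\bq}{\mathbf q}
\newcommand{\dd}{\mathsf d}
\newcommand{\del}{\partial}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cof}{\mathrm{cof}}

\newtheorem*{known}{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
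\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A constant Nijenhuis operator in contact homology]{A constant Nijenhuis operator in contact homology and reconstruction of all descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, after stabilizing the contact homology algebra of a closed contact manifold, Rossi's Nijenhuis operator becomes the shift operator on a space of formal arcs, and so has constant coefficients. In these coordinates the differential with arbitrarily many descendant insertions is given by a closed formula in terms of the primary non-equivariant differential. The Nijenhuis identity and the descendant recursion then hold at chain level and on the whole big phase space. No transversality is assumed: the correlators are integrals over virtual chains obtained from Pardon's construction of contact homology.
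\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In genus $0$ Gromov--Witten theory, topological recursion recovers the gravitational descendants from the primary invariants. In Givental's formulation \cite{Gi}, the tangent spaces to a certain Lagrangian cone are preserved by multiplication by a loop parameter. Descendants in symplectic field theory \cite{EGH} were defined by Fabert \cite{F}. Fabert and Rossi \cite{FR2} found that recursion there involves non-$S^1$-equivariant curve counts and, assuming transversality, reconstructed the descendants of cylindrical contact homology. For related results in the linearized theory see He \cite{He}.

For the full contact homology algebra $\A$, the strongest result we know is due to Rossi. Regard $\A$ as the functions on a superspace $\mathbf Q$ with a coordinate $q^\gamma$ for each good Reeb orbit. Given a basis $\theta_\alpha$ of $H^*(V)$, the descendant differential is an odd vector field $\tilde X$ on $\mathbf Q$ depending on parameters $t^{\alpha,n}$. Let $X$ and $X_{\alpha,n}$ be the restrictions of $\tilde X$ and $\del\tilde X/\del t^{\alpha,n}$ to the small phase space, where $t^{\beta,m}=0$ for $m>0$. For $t=\sum t^{\alpha}\theta_\alpha$, $t^\alpha=t^{\alpha,0}$, put
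\[\theta_\alpha\, t^n/n!=\sum_\mu C^\mu_{\alpha,n-1}(t)\,\theta_\mu\qquad\text{in }H^*(V).\]
Recall that the Nijenhuis torsion of a $(1,1)$-tensor $N$ is
\[T(N)(Y,Z)=[NY,NZ]-N[NY,Z]-N[Y,NZ]+N^2[Y,Z].\]

\begin{known}[Rossi \cite{R}]
Assume transversality and gluing for all the moduli spaces involved. Counts of $S^1$-parametrized curves define a $(1,1)$-tensor $N$ on $\mathbf Q$ with $\mathcal L_XN=0$. Modulo $\mathcal L_X$-exact tensors,
\[T(N)=0,\qquad X_{\alpha,n}=NX_{\alpha,n-1}+\sum_\mu C^\mu_{\alpha,n-1}(t)X_{\mu,0}.\]
\end{known}

This statement is conditional, holds only in homology, and reaches only correlators with one descendant insertion. We remove these three restrictions, and we strengthen the vanishing of the torsion to a constant normal form.

Let $\OQ=\A[\hat q^\gamma]$ be the differential forms on $\mathbf Q$, with $\dd q^\gamma=\hat q^\gamma$. The primary non-equivariant differential is a derivation $D_t$ of $\OQ$, defined without $\psi$-classes, whose first two components are $X$ and $N$. Let $\A_\infty$ be freely generated by the coefficients of the formal arcs
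\[y(u)=\sum_{k\ge0}y_ku^k,\qquad y\in\{q^\gamma,\hat q^\gamma\},\]
and let $\NN$ be the constant tensor $\del/\del y_k\mapsto\del/\del y_{k+1}$. For $f\in\OQ[u]$, let $f(u)$ be the result of substituting $y(u)$ for each $y$. Put $t(u)=\sum t^{\alpha,n}\theta_\alpha u^n$. Define $s(u)=\sum s^{\alpha,n}\theta_\alpha u^n$, with $s_0=s(0)$, as the unique formal solution of
\begin{equation}\label{change}
t(u)=\bigl[u\bigl(1-e^{-s(u)/u}\bigr)\bigr]_+
\end{equation}
vanishing at $t=0$. Here products are taken in $H^*(V)$ and $[\,\cdot\,]_+$ discards negative powers of $u$. Finally define a vector field $\XX$ by
\begin{equation}\label{model}
\XX\,y(u)=\bigl(D_{s(u)}\,y-u\,\dd y\bigr)(u),
\end{equation}
and set $\XX_{\alpha,n}=\del\XX/\del t^{\alpha,n}$. A \emph{stabilization} of a dg algebra is obtained by freely adjoining pairs of generators, the second of each pair being the differential of the first.

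\begin{main}
Let $V$ be any closed manifold with a nondegenerate contact form and a compatible cylindrical almost complex structure. The following hold to all orders in all the variables $t^{\alpha,n}$.
\begin{enumerate}
\item[(i)] $(\A_\infty,\XX)$ is isomorphic to a stabilization of $(\A,\tilde X)$. The resulting quasi-isomorphism $\A_\infty\to\A$ intertwines $\NN$, up to homotopy, with the extension $\tilde N$ of $N$ to the big phase space.
\item[(ii)] At chain level, $\mathcal L_{\XX}\NN=0$, $T(\NN)=0$ and, for $n\geq1$,
\begin{equation}\label{recursion}
\XX_{\alpha,n}=\NN\XX_{\alpha,n-1}+\sum_\mu C^\mu_{\alpha,n-1}(s_0)\,\XX_{\mu,0}.
\end{equation}
\item[(iii)] Up to quasi-isomorphisms strictly intertwining $\NN$, the dg algebra $(\A_\infty,\XX)$ depends only on the co-oriented contact structure.
\end{enumerate}
\end{main}

On the small phase space $s_0=t$, and Rossi's identities follow (Theorem \ref{torsion} and Corollary \ref{unstabilized}). The stabilization cannot be omitted (Example \ref{circle}).

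Several ingredients come from earlier work. All analytic input is Pardon's \cite{P1,P2}; for other foundations see \cite{BH,CH}. Recording moduli spaces as chains in a mapping space is in the spirit of \cite{CL}, and the use of framed discs in genus $0$ field theory goes back to \cite{Ge}. Non-equivariant contact homology is due to Bourgeois and Oancea \cite{BO} and, as a dg algebra, to Ekholm and Oancea \cite{EO}. Formula \eqref{model} is a nonlinear form of the usual complex for $S^1$-equivariant homology. Merkulov \cite{Me} identified differentials commuting with $\dd$ with homotopy Nijenhuis structures. For closed curves, \eqref{change} is the known wall-crossing between ordinary and very light marked points \cite{AG,BM,BC}. We need it at the level of forms, compatibly with breaking, and prove it in that form.

Section 1 constructs the virtual chains, Section 2 defines the differentials, and Section 3 proves the Main Theorem. The extension to rational SFT announced in \cite{R} involves non-constant nodal curves and is not treated here.

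\section{Notions from contact homology}

\subsection{Conventions}
Everything is $\Z/2$-graded, with the Koszul sign rule, and Novikov variables are set to $1$. We write $S^1=\R/\Z$, and $\arg$ takes values in $S^1$. Each Reeb orbit is given a base point and regarded as a loop $\gamma:S^1\to V$. It has an action $\ell(\gamma)$, a multiplicity $\kappa_\gamma$ and an orientation line $\mathfrak o_\gamma$. The group $\Z/\kappa_\gamma$ acts on $\mathfrak o_\gamma$, trivially exactly when $\gamma$ is good. The algebra $\A$ is free supercommutative on generators $q^\gamma$ of the good lines.

We represent the $\theta_\alpha$ by homogeneous closed forms, with $\theta_1=1$, and give $t^{\alpha,n}$ the parity of $\theta_\alpha$. The ground ring is $R=\R[[t^{\alpha,n}]]$, with maximal ideal $\mm$. All $R$-modules, including $\A$, $\OQ$, $\A_\infty$ and $R[u]$, are completed by allowing arbitrary sums over monomials in the $t^{\alpha,n}$. Constructions are made compatibly over the finite-dimensional quotients of $R$ by monomial ideals, so in proofs we may take $\mm$ nilpotent.

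In fibre integrals, the fibre differentials are first moved to the right. For a $k$-simplex $\sigma$, the symbol $\int_\sigma$ means $(-1)^{k(k-1)/2}$ times the usual integral, acting from the left as an operator of parity $k$. Then
\begin{equation}\label{signs}
\int_{\sigma\times\sigma'}=\int_\sigma\int_{\sigma'},\qquad \int_{\del\sigma}=-(-1)^k\int_\sigma\circ\, d .
\end{equation}
Chains are normalized, and their products are Eilenberg--Zilber products.

\subsection{Families of framed curves}
\begin{definition}\label{family}
A \emph{family} of type $(\gamma_0;\gamma_1,\dots,\gamma_n)$ over a product of simplices $B$ consists of the following smooth data.
\begin{enumerate}
\item[(a)] Complex affine maps $w\mapsto p_j+a_jw$, $1\le j\le n$, depending on $b\in B$, which send the closed unit disc to disjoint discs in the open unit disc.
\end{enumerate}
Put $p_0=0$, $a_0=1$ and
\[w_j=(z-p_j)/a_j,\qquad \phi_j=\arg w_j,\qquad \nu_j=d\arg a_j\in\Omega^1(B).\]
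The total space is $\Sigma=\{(b,z)\in B\times\C: z\ne p_1,\dots,p_n\}$. Its \emph{ends} are $U_0=\{|z|\ge1\}$ and $U_j=\{0<|w_j|\le1\}$. The closure of their complement is the \emph{core}.
\begin{enumerate}
\item[(b)] A map $v:\Sigma\to V$, a fibrewise conformal metric $g|dz|$ and a $1$-form $A$ on $\Sigma$. On a neighbourhood of each $U_j$ they satisfy
\[v=\gamma_j(\phi_j),\qquad g|dz|=|dw_j|/|w_j|,\qquad A=d\phi_j+\nu_j.\]
\end{enumerate}
\end{definition}

We regard $A$ as a connection on the circle bundle of vertical directions: a direction of angle $\vartheta$ is parallel if $d\vartheta=A$. Thus $\psi=-dA$ is a Chern form of the vertical cotangent line.

If the $j$-th orbit of $\sigma$ is the $0$-th orbit of $\sigma'$, we form a family $\sigma\circ_j\sigma'$ over $B\times B'$ by inserting $\sigma'$ in the coordinate $w_j$ and adding $\nu_j$ to its form $A$. Gluing is associative. An end of $\sigma'$ with form $\nu'$ acquires the form $\nu_j+\nu'$. The group $\Z/\kappa_{\gamma_j}$ acts on families by rotating $w_j$, which for $j=0$ means rotating the plane. Families over simplices therefore form an operad $\PP$ in simplicial sets, coloured by Reeb orbits with their symmetry groups.

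A \emph{surface over $V$} is a compact connected oriented topological surface of genus $0$ with parametrized boundary circles, together with a continuous map to $V$ restricting to $\gamma_0,\dots,\gamma_n$ on them. Suppose a space $Y$ carries a locally trivial bundle of such surfaces, with a continuous map from the total space to $V$. A \emph{smoothing} of a singular simplex $\Delta^k\to Y$ consists of
\begin{itemize}
\item a family over $\Delta^k$;
\item an isomorphism of its core with the pulled back bundle, respecting orientations and boundary parametrizations;
\item a homotopy between the two maps to $V$, relative to the boundary circles.
\end{itemize}
Smoothed simplices form a simplicial set $\widetilde{\Sing}\,Y$. It is functorial for maps of bundles, and smoothings glue associatively when the bundles are glued.

\begin{lemma}\label{smoothing}
The map $\widetilde{\Sing}\,Y\to\Sing Y$ is a trivial Kan fibration.
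\end{lemma}
\begin{proof}
We must extend a smoothing from $\del\Delta^k$ to $\Delta^k$. Trivialize the bundle over $\Delta^k$, with fibre $S$. Let $\mathcal D\subset(\C\times\C^*)^n$ be the open set of disc configurations. Identifications of the core with $S$ form a principal $\operatorname{Homeo}(S,\del S)$-bundle $\mathcal E\to\mathcal D$. The base is aspherical, with the framed pure braid group as fundamental group. Monodromy identifies this group with the mapping class group of $S$ \cite{FaM}, and the components of $\operatorname{Homeo}(S,\del S)$ are weakly contractible \cite{Ha}. So $\mathcal E$ is weakly contractible, and the given map $\del\Delta^k\to\mathcal E$ extends. By relative smooth approximation and homotopy lifting, we can make the projection of the extension to $\mathcal D$ smooth.

Next extend the given homotopy of maps to $V$ by the homotopy extension property. Deform its final map, relative to $\del\Delta^k$ and the boundary circles, to a smooth map that is standard near the ends. Finally extend $g$ and $A$ by a partition of unity; the conditions on them are convex.
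\end{proof}

\subsection{Virtual chains}
We use the following facts from \cite[\S\S2--4]{P2}; see also the account in \cite[\S3]{MZ}. They hold for a symplectization, and for an exact cobordism relative to choices already made at its two ends.

\smallskip
(P1) The moduli spaces $\CM(T)$ of genus $0$ buildings with one positive end are indexed by a category $\Ss$ of decorated trees. Only trees with nonempty moduli space are kept, and there are finitely many with a given positive orbit. An $\Ss$-module is a functor from $\Ss$ to complexes over $\Q$, with associative products for concatenation of trees. There is a cofibrant $\Ss$-module $\Q[\Ss]$ with the following property. A map $\Q[\Ss]\to M$ is a collection of $\Aut(T)$-equivariant elements $m_T\in M(T)$, one for each one-vertex tree, twisted by the orientation line of $T$ and of degree its virtual dimension, which satisfy the \emph{master equation}. This equation expresses $\del m_T$ as the sum over codimension one strata of products of elements $m_{T_i}$, weighted by symmetry factors and inverse multiplicities of the breaking orbits. The $T_i$ precede $T$ in a well-founded partial order.

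\smallskip
(P2) There is a commutative diagram of $\Ss$-modules
\[\begin{array}{ccccc}
\Q[\Ss]&\xrightarrow{\ \tilde w\ }&C^{\cof}_*(E)&\xrightarrow{\ p\ }&\Q\\
{\scriptstyle w}\downarrow\ \ &&\ \ \downarrow{\scriptstyle\simeq}\\
C_{\vir}&\longrightarrow&C_*(E)
\end{array}\]
in which $w$ represents the virtual fundamental classes and $p$ induces the canonical isomorphism on homology. The virtual counts are $p\tilde w$. For the trivial cobordism between two forms defining the same contact structure, they give an isomorphism on contact homology \cite[Lemma 1.2]{P2}.

\smallskip
(P3) The module $C_{\vir}=C_{\vir}(\CM\operatorname{rel}\del)$ is built from relative singular chain complexes of spaces $Y$, by taking invariants of finite groups, homotopy colimits and direct limits. The spaces $Y$ are the deformations to the normal cone of \cite[\S4]{P1}. Each maps to a thickened moduli space and to an obstruction space $E$. A point of a thickened moduli space is a building with extra data, and the points occurring here have no automorphisms. All structure maps come from Eilenberg--Zilber products and from continuous maps which preserve or concatenate the underlying buildings, up to relabelling ends and rotating markers. The module $C_*(E)$ is built in the same way from the pairs $(E,E\setminus0)$, and the bottom arrow in (P2) is induced by $Y\to E$.

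\smallskip
By exactness, holomorphic buildings with one positive end have no nodes. We delete the closed set of nodal buildings from every thickened space. What remains is a system of implicit atlases with the same compatibilities. We choose the diagram (P2) for it; composing with the inclusion gives such a diagram for the original atlases.

Let $\mathfrak F$ be the free $C_*(\PP)$-algebra on generators $\mathsf q^\gamma$ of all the lines $\mathfrak o_\gamma$, good or bad. It is spanned by the generators and by expressions $\sigma(\mathsf q^{\gamma_1},\dots,\mathsf q^{\gamma_n})$, modulo relabelling and rotating the negative ends. Its \emph{reduction} is obtained by sending $0$-simplices to the commutative product, and higher simplices and bad generators to zero.

\begin{proposition}\label{chains}
{\rm(a)} There are $\Z/\kappa_\gamma$-equivariant finite sums
\[c^\gamma=\sum\frac1{n!\,\kappa_{\gamma_1}\cdots\kappa_{\gamma_n}}\,c_{\gamma;\gamma_1,\dots,\gamma_n}(\mathsf q^{\gamma_1},\dots,\mathsf q^{\gamma_n})\in\mathfrak F\]
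such that the odd derivation $\del_c$ extending the boundary of chains, with $\del_c\mathsf q^\gamma=c^\gamma$, has square zero. Its reduction is Pardon's differential. Every term satisfies
\begin{equation}\label{weight}
\ell(\gamma_1)^2+\dots+\ell(\gamma_n)^2<\ell(\gamma)^2.
\end{equation}
For a regular moduli space without boundary, the corresponding chain is homologous to a smoothed fundamental cycle.

{\rm(b)} Given two such choices for the same contact structure, allow the orbits of both forms as colours. Then there is a dg algebra map $\mathfrak F^+\to\mathfrak F^-$, $\mathsf q^\gamma\mapsto\varphi^\gamma$, whose reduction is a quasi-isomorphism.
\end{proposition}
\begin{proof}
We begin with two lifting properties of a quasi-isomorphism $e:M\to M'$ of $\Ss$-modules. Let $w':\Q[\Ss]\to M'$ be a map.

If $e$ is surjective, then $w'$ lifts to $M$. Indeed, argue by induction on $T$. The right side of the master equation is an already defined cycle in $M(T)$. Since $\ker e$ is acyclic, $w'_T$ has a preimage with this boundary, and we average it over $\Aut(T)$.

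Suppose instead that $\varrho:M'\to M_0$ is a map with $\varrho e$ surjective. Consider the $\Ss$-module
\[\hat M=\{(m,m')\in M\times(M'\otimes\Q[x,dx]):\ m'|_{x=0}=em,\ \varrho m'\text{ is constant}\}.\]
Evaluation of $m'$ at $x=1$ is surjective, by linear interpolation. It is a quasi-isomorphism, because the constant paths $M\subset\hat M$ have an acyclic complement. Lifting $w'$ to $\hat M$ gives $l:\Q[\Ss]\to M$ with $el$ homotopic to $w'$ and $\varrho el=\varrho w'$.

Now a nodeless building in $\R\times V$ gives a surface over $V$. Blow up its punctures, glue along the matching isomorphisms, parametrize the boundary by the asymptotic markers, and project to $V$. Over a thickened moduli space these surfaces form a bundle: after stabilizing the domains by local slices, it is pulled back from the universal surface over the real oriented blow-up of a Deligne--Mumford space. The map to $V$ is continuous, because Gromov convergence includes uniform convergence of the $V$-components on these compact surfaces \cite{BEHWZ,P2}.

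So every space $Y$ in (P3) carries such a bundle, and the structure maps are covered by canonical maps or gluings of bundles. Replace $\Sing Y$ by $\widetilde{\Sing}\,Y$ throughout. This gives an $\Ss$-module $\tilde C_{\vir}$, and $\tilde C_{\vir}\to C_{\vir}$ is a surjective quasi-isomorphism by Lemma \ref{smoothing}. Lift $w$ to $\tilde C_{\vir}$.

Define $C_*(E\times\PP)$ in the same way as $C_*(E)$, multiplying each pair by the simplicial set of families with the external orbits of $T$. Remembering the family in a smoothing gives a map $\tilde C_{\vir}\to C_*(E\times\PP)$. Together with $\tilde w$, we obtain a map from $\Q[\Ss]$ to
\[M'=C_*(E\times\PP)\times_{C_*(E)}C_*^{\cof}(E).\]
The Eilenberg--Zilber map and the augmentation define
\[e:M=C_*^{\cof}(E)\otimes C_*(\PP)\longrightarrow M'.\]
It is a quasi-isomorphism, since both sides map quasi-isomorphically to $C_*(E\times\PP)$. For $M'$ this uses the surjectivity of $C_*(E\times\PP)\to C_*(E)$. Apply the second lifting property with $M_0=C_*^{\cof}(E)$, and put
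\[c=(p\otimes1)\,l:\Q[\Ss]\to C_*(\PP).\]
Its augmentation is $p\tilde w$. The statement about regular closed moduli spaces follows from the normalizations of $w$ and $p$.

Sum over homotopy classes to get the chains in (a). The master equation says that $\del c^\gamma$ cancels the sum of all substitutions of one $c^{\gamma_j}$ into $c^\gamma$. This is $\del_c^2=0$, by the same grouping of terms as for the usual differential. By Stokes' theorem $\sum\ell(\gamma_j)\le\ell(\gamma)$. For $n=1$ the inequality is strict, as orbit cylinders are unstable. This gives \eqref{weight}.

For (b), repeat the construction for the trivial cobordism, starting each induction from the lifts chosen at the ends. The master equation now reads $\del_{c^-}\varphi^\gamma=c^\gamma_+(\varphi)$, and the reduction is Pardon's cobordism map.
\end{proof}

Only Proposition \ref{chains} is used below, so any other construction of such chains would serve as well.

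\section{Non-equivariant differentials and descendants}

\subsection{Differentials from densities}
Let $K$ be $R$ or $R[u]$, possibly tensored with the smooth forms on a compact interval. In the first case put $u=0$. Let $\epsilon$ be an odd variable and $d_u=d+u\del_\epsilon$, where $d$ includes the differential on the interval.

\begin{definition}\label{density}
A \emph{density} over $K$ assigns to each family an even form $\Lambda(\epsilon)$ on $\Sigma$ with coefficients in $\mm K[\epsilon]$. It must be compatible with base change, relabelling and rotation of ends, and satisfy:
\begin{enumerate}
\item[(a)] $d_u\Lambda=0$;
\item[(b)] on $U_j$ it equals $\phi_j^*\Lambda_{\gamma_j}(\epsilon+\nu_j)$, where $\Lambda_\gamma(\epsilon)$ is a $d_u$-closed form on $S^1$ depending only on $\gamma$;
\item[(c)] on $\sigma\circ_j\sigma'$ it restricts to $\Lambda_\sigma(\epsilon)$ on the core of $\sigma$, and to $\Lambda_{\sigma'}(\epsilon+\nu_j)$ on the core of $\sigma'$.
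\end{enumerate}
\end{definition}

Let $F(\epsilon)$ be the fibre integral of $\Lambda$ over the core, and $b_\gamma(\epsilon)=\int_{S^1}\Lambda_\gamma(\epsilon)$. Then $d_ub_\gamma=0$. By (c) and Stokes' theorem,
\begin{equation}\label{additive}
\begin{gathered}
F_{\sigma\circ_j\sigma'}(\epsilon)=F_\sigma(\epsilon)+F_{\sigma'}(\epsilon+\nu_j),\\
d_uF=b_{\gamma_0}(\epsilon)-\sum_{j\ge1}b_{\gamma_j}(\epsilon+\nu_j).
\end{gathered}
\end{equation}
For a simplex $\sigma$ of $\PP$ and $f_j\in(\OQ\otimes_RK)[\epsilon]$, set
\begin{equation}\label{action}
\sigma(f_1,\dots,f_n)=\int_\sigma e^{F(\epsilon)}f_1(\epsilon+\nu_1)\cdots f_n(\epsilon+\nu_n).
\end{equation}
Put $\bq^\gamma=q^\gamma+\epsilon\hat q^\gamma$ for good $\gamma$ and $\bq^\gamma=0$ for bad $\gamma$. Let $D_\Lambda$ be the odd derivation of $\OQ\otimes_RK$ that extends the differential of $K$ and satisfies, with $D_\Lambda\epsilon=0$,
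\begin{equation}\label{defD}
D_\Lambda\bq^\gamma=-u\,\del_\epsilon\bq^\gamma+b_\gamma\bq^\gamma+c^\gamma(\bq).
\end{equation}

\begin{lemma}\label{square}
We have $D_\Lambda^2=0$, and $\bq^\gamma\mapsto\varphi^\gamma(\bq)$ defines a dg algebra map between the algebras of any two choices. If $\Lambda$ does not involve $\epsilon$, then $D_\Lambda$ and this map commute with $\dd$ in the graded sense.
\end{lemma}
\begin{proof}
Take one copy of $(\OQ\otimes_RK)[\epsilon]$ for each colour. By \eqref{signs}, the first identity in \eqref{additive} and the additivity of the $\nu_j$, formula \eqref{action} is compatible with gluing. It is invariant under rotation of ends. Hence $\mathsf q^\gamma\mapsto\bq^\gamma$ extends to an algebra map from $\mathfrak F$. By equivariance $c^\gamma(\bq)=\varphi^\gamma(\bq)=0$ for bad $\gamma$, so \eqref{defD} holds for all orbits.

Put $\nabla_\gamma=D_\Lambda+u\del_\epsilon-b_\gamma$. By \eqref{signs} and the second identity in \eqref{additive},
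\[\nabla_{\gamma_0}\,\sigma(f_1,\dots,f_n)=(\del\sigma)(f_1,\dots,f_n)+\sum_j\pm\,\sigma(f_1,\dots,\nabla_{\gamma_j}f_j,\dots,f_n),\]
where the sign is $(-1)^{|\sigma|+|f_1|+\dots+|f_{j-1}|}$. Equation \eqref{defD} says $\nabla_\gamma\bq^\gamma=c^\gamma(\bq)$. So the map from $\mathfrak F$ intertwines $\del_c$ with $\nabla$, and $\nabla_\gamma^2\bq^\gamma=0$. Since $b_\gamma$ is odd and $d_u$-closed, $\nabla_\gamma^2=D_\Lambda^2$. Likewise $\nabla_\gamma\varphi^\gamma(\bq)=c_+^\gamma(\varphi(\bq))$, which is the chain map equation.

If $\Lambda$ does not involve $\epsilon$, the derivation $\dd-\del_\epsilon$ kills $F$, $b_\gamma$ and each $\bq^\gamma(\epsilon+\nu_j)$. It therefore kills $D_\Lambda\bq^\gamma$ and $\varphi^\gamma(\bq)$. This gives the last assertion on generators.
\end{proof}

Give each generator attached to $\gamma$ the weight $\ell(\gamma)^2$, and add weights in products. Only finitely many weights lie below a given bound. Call an operator \emph{small} if it does not raise the weight and strictly lowers it modulo $\mm$. When $\mm$ is nilpotent, the elements of bounded weight have a finite filtration, first by weight and then by powers of $\mm$, which small operators strictly lower. Thus every sufficiently long product of small operators kills a given element. By \eqref{weight}, the last two terms of \eqref{defD} define a small derivation.

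\begin{lemma}\label{gauge}
Let $\Lambda$ be a density over $K_0\otimes\Omega^*([0,1])$, with $K_0=R$ or $R[u]$, restricting to $\Lambda_0,\Lambda_1$ at the endpoints. Then a $K_0$-algebra automorphism conjugates $D_{\Lambda_0}$ to $D_{\Lambda_1}$. If $\Lambda$ does not involve $\epsilon$, the automorphism commutes with $\dd$.
\end{lemma}
\begin{proof}
Write $D_\Lambda=D_x+dx\,(\del_x+Z_x)$. The equation $D_\Lambda^2=0$ gives $[\del_x+Z_x,D_x]=0$. The even derivation $Z_x$ is small. So the series of iterated integrals for the parallel transport of $\del_x+Z_x$ is finite on each element. Parallel transport is the required automorphism. In the last case $Z_x$ commutes with $\dd$ by Lemma \ref{square}.
\end{proof}

\subsection{The tensor $N$ and its torsion}
The \emph{primary non-equivariant differential} $D_t$ is $D_\Lambda$ for the density $\Lambda=v^*t$ over $R$. Here $e^F=\sum_r\frac1{r!}\int_{\Sigma^r}\prod_i v_i^*t$ is the usual series of primary insertions, where $v_i$ is evaluation at the $i$-th point. The term $b_\gamma=\int_\gamma t$ is the contribution of the marked orbit cylinder.

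Split $D_t=\sum_{j\ge0}D^{(j)}$, where $D^{(j)}$ raises the form degree on $\mathbf Q$ by $j$. Each $D^{(j)}$ commutes with $\dd$, so it is the Lie derivative along a vector-valued $j$-form $N_j$, with components $D^{(j)}q^\gamma$. Then $N_0=X$ is the primary contact homology differential, and we put $N=N_1$. Explicitly, $(NY)f=\iota_YD^{(1)}f$, where $\iota_Y\hat q^\gamma=Yq^\gamma$.

The tensor $N$ inserts the form $\nu_j$ at one negative end. This is the correlator of \cite{R}: integrating the two asymptotic $1$-forms used there over the circle of parametrizations leaves the differential of the relative angle of the two markers.

\begin{theorem}\label{torsion}
We have $\sum_{i+j=k}[N_i,N_j]=0$ for all $k$, in the Fr\"olicher--Nijenhuis bracket. In particular $\mathcal L_XN=0$ and $T(N)=-\mathcal L_XN_2$. The same holds for any density over $R$ not involving $\epsilon$.
\end{theorem}
\begin{proof}
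The Fr\"olicher--Nijenhuis bracket corresponds to the commutator of Lie derivatives, and $T(N)=\frac12[N,N]$. Split $D_\Lambda^2=0$ by form degree.
\end{proof}

\begin{example}\label{circle}
Let $V=S^1$ and $t=0$, and write $q^k$ for the $k$-fold orbit. All $q^k$ are even, so $X=0$. The one-dimensional moduli spaces consist of the maps $z\mapsto e^{2\pi i\vartheta}z^k(z-1)^m$, each with $lkm$ choices of markers, where $l=k+m$. They are regular and closed. At the end $z=0$ we have $\nu=(\frac1l-\frac1k)d\vartheta$, with total integral $\pm m^2$. Dividing by $km$ gives
\[D^{(1)}q^l=\sum_{0<k<l}\pm\frac{l-k}{k}\,q^{l-k}\,\hat q^k,\]
as in \cite{R}, up to orientation conventions. This tensor is nonzero and vanishes at $q=0$. So it is not constant in any coordinates on $\mathbf Q$, and since $X=0$ it has no other representative.
\end{example}

\subsection{Gravitational descendants}
For a finite set $I$, let $\C[I]\to\C^I$ be the Fulton--MacPherson space \cite{FM}. It is a smooth complex manifold, proper over $\C^I$, in which colliding points $z_i$ are placed on trees of ghost spheres. For a family, let $\Sigma[I]\subset B\times\C[I]$ be the open set where no $z_i$ is a puncture. Let $L_i$ be the cotangent line at the $i$-th point of the bubbled curve. We write $r$ for $I=\{1,\dots,r\}$.

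We represent $c_1(L_i)$ by connections compatible with gluing. This is the Chern--Weil form of the coherent sections of \cite{F}. Fix a smooth $\chi\ge0$ with $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$, and put $f(x)=\chi(x)/x$. For $\delta>0$ and distinct $z_i$, define
\begin{equation}\label{connection}
\begin{gathered}
A_i=\frac{A(z_i)+\sum_{j\ne i}f_{ij}\,d\arg(z_i-z_j)}{1+\sum_{j\ne i}f_{ij}},\\
f_{ij}=f\bigl(\delta^{-2}g(z_i)^2|z_i-z_j|^2\bigr).
\end{gathered}
\end{equation}

This connection extends smoothly over $\Sigma[I]$. Indeed, evaluate the forms $dz$ and $dz/(z-z_j)$ at the $i$-th point. This gives holomorphic sections $h_0e$ and $h_je$ of $L_i$, where $e$ is a local frame. If $h_0=0$, the point lies on a ghost sphere. By stability there is then a $j\neq i$ on that sphere or further from the main component, and for this $j$ we have $h_j\ne0$ and $z_j=z_i$. Since $z_i-z_j=h_0/h_j$, the connection form in the frame $e$ is
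\[A_i-d\arg h_0=\frac{|h_0|^2(A(z_i)-d\arg h_0)-\sum_j m_j|h_j|^2d\arg h_j}{|h_0|^2+\sum_jm_j|h_j|^2}.\]
Here $m_j=f_{ij}|z_i-z_j|^2$ is smooth, nonnegative, and positive where $z_i=z_j$. The denominator is positive and each $|h|^2d\arg h$ is smooth, which proves the claim. Thus $\psi_i=-dA_i$ is a Chern form of $L_i$. It is unchanged by affine changes of $z$ depending on the base, which add the same closed form to $A$ and to every $d\arg(z_i-z_j)$.

Put $\omega_I=\prod_{i\in I}\sum_{\alpha,n}t^{\alpha,n}v_i^*\theta_\alpha\,\psi_i^n$. The descendant vector field is
\begin{equation}\label{descendant}
\begin{split}
\tilde X^\delta q^\gamma={}&\Bigl(\sum_{r\ge1}\frac1{r!}\int_{\C^*[r]/\R_{>0}}\omega_r\Bigr)q^\gamma\\
&+\sum\frac1{n!\prod_j\kappa_{\gamma_j}}\int_{c_{\gamma;\gamma_1,\dots,\gamma_n}}\Bigl(\sum_{r\ge0}\frac1{r!}\int_{\Sigma[r]}\omega_r\Bigr)q^{\gamma_1}\cdots q^{\gamma_n}.
\end{split}
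\end{equation}
The first line comes from the orbit cylinder over $\gamma$, with its standard $v,g,A$, and the inner integrals in the second line are along the fibres.

A \emph{truncation} means a bound on the actions of the generators together with a finite-dimensional quotient of $R$. It involves finitely many families and values of $r$, and on it we take $\delta$ small. The next proposition shows that the result is independent of $\delta$ up to isomorphism, and gives one representative $\tilde X$ valid on all truncations.

Let $\varsigma(u)$ be the solution of \eqref{change} with products taken in the algebra of closed forms on $V$. Its cohomology class is $s(u)$. Let $\tilde D$ be the differential of the density $(v^*\varsigma)(\psi)$ over $R$. Denote its first two components by $\tilde X$ and $\tilde N$. On the small phase space $\varsigma=t$ and $\tilde D=D_t$.

\begin{proposition}\label{collision}
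On each truncation and for all small $\delta>0$, the integrals in \eqref{descendant} converge, and $\tilde X^\delta$ is conjugate to $\tilde X$ by an $R$-algebra automorphism. Moreover $\tilde X^\delta\to\tilde X$ coefficientwise as $\delta\to0$.
\end{proposition}
\begin{proof}
\emph{Connected parts.} Define closed even forms $\omega_I^c$ recursively by
\begin{equation}\label{cumulant}
\omega_I=\sum_{P}\prod_{J\in P}\omega_J^c,
\end{equation}
summing over partitions $P$ of $I$ and pulling back by the forgetful maps. Join $i$ to $j$ when $g(z_i)|z_i-z_j|\le\delta$. On the open set where no edge joins the two parts of a splitting $I=I'\sqcup I''$, we have $\omega_J=\omega_{J\cap I'}\,\omega_{J\cap I''}$ for all $J\subset I$. By induction in \eqref{cumulant}, $\omega^c_J$ vanishes there whenever $J$ meets both parts. So $\omega_r^c$ is supported where the graph is connected.

The function $1/g$ extends by zero over the punctures and is Lipschitz on $\C$, uniformly over $B$. Hence, for small $\delta$, on this support
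\begin{equation}\label{support}
|z_i-z_1|\le 2r\delta/g(z_1).
\end{equation}
So $z_1$ is proper on the support, and
\[\Lambda^\delta=\sum_{r\ge1}\frac1{r!}(z_1)_*\omega_r^c\]
is a closed form on $\Sigma$. Its value at $z_1$ depends only on the data in the disc \eqref{support}.

The data are standard near the ends. There \eqref{connection} shows that $\omega_r^c$ descends to the quotient by simultaneous real scaling in the coordinate $w_j$. So for small $\delta$ the form $\Lambda^\delta$ satisfies Definition \ref{density} on the families in our truncation, their faces and their gluings. This is all that Lemmas \ref{square} and \ref{gauge} use on the truncation.

The scaling property also shows that the part of $\omega_r^c$ of top fibre degree has compact support. By \eqref{cumulant} and Fubini's theorem, the fibre integrals in \eqref{descendant} converge and sum to $\exp\int_\Sigma\Lambda^\delta=e^F$. On the orbit cylinder, a product of two or more connected parts has a further null direction, obtained by scaling only one of them, and contributes zero. So the first bracket in \eqref{descendant} is $b_\gamma$. Thus $\tilde X^\delta$ is the differential induced by $D_{\Lambda^\delta}$ on $\A=\OQ/(\hat q)$.

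\smallskip
\emph{The limit $\delta\to0$.} Let $\C_0[r]$ be the fibre of $z_1:\C[r]\to\C$ over $0$. Substitute $z_i=z+\delta\zeta_i$ with $\zeta\in\C_0[r]$, and treat $\delta$ as a coordinate. Then
\[f_{ij}=f\bigl(g(z+\delta\zeta_i)^2|\zeta_i-\zeta_j|^2\bigr),\qquad d\arg(z_i-z_j)=d\arg(\zeta_i-\zeta_j).\]
So $\psi_i$ and $v_i$ extend smoothly to $\delta=0$, and \eqref{support} becomes $|\zeta_i|\le2r/g(z)$. We obtain a density over $R\otimes\Omega^*([0,\delta_0])$ not involving $\epsilon$. The automorphisms of Lemma \ref{gauge} commute with $\dd$, so they descend to $\A$. It remains to show that $\Lambda^0=(v^*\varsigma)(\psi)$.

At $\delta=0$ we have $v_i=v(z)$. After rescaling $\zeta$ by $g(z)$, we have $f_{ij}=f(|\zeta_i-\zeta_j|^2)$ and $A_i=\mu_iA+\beta_i$, where
\[\mu_i=\Bigl(1+\sum_jf_{ij}\Bigr)^{-1},\qquad\beta_i=\mu_i\sum_jf_{ij}\,d\arg(\zeta_i-\zeta_j).\]
Hence $\psi_i=\mu_i\psi-d\beta_i-d\mu_i\wedge A$. The last term does not contribute to the integral over $\C_0[r]$, because $A\wedge A=0$ and the terms linear in $A$ have odd fibre degree. Put $\hat\psi_i=u\mu_i-d\beta_i$ and $\hat\omega_I=\prod_{i\in I} t(\hat\psi_i)$, treating the coefficients of $t(u)$ as even constants. Then $\Lambda^0=(v^*\varsigma')(\psi)$, where
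\[\varsigma'(u)=\sum_{r\ge1}\frac1{r!}\int_{\C_0[r]}\hat\omega_r^c\]
contains only nonnegative powers of $u$.

\smallskip
\emph{Localization.} Let $\iota$ be contraction with the generator of rotations. The form $\beta_i$ is invariant and $\iota\beta_i=1-\mu_i$, so $(d+u\iota)\hat\psi_i=0$. Choose a compactly supported radial function $\rho$ on $\C$ equal to $1$ near $0$. The form $\tau=\rho+u^{-1}d\rho\wedge d\arg z$ is also equivariantly closed, and $\int_\C\tau^r=-1/u$ for all $r\ge1$. On $\C[r]=\C\times\C_0[r]$ consider
\[W=\sum_{r\ge0}\frac1{r!}\int_{\C[r]}\hat\omega_r\prod_i\tau(z_i).\]
By \eqref{cumulant}, $\log W$ is the same sum over $r\ge1$ with $\hat\omega^c_r$ in place of $\hat\omega_r$. The forms $\hat\omega_r^c\prod_i\tau(z_1+x\zeta_i)$, $x\in[0,1]$, give an equivariant homotopy with compact support. So in that sum we may replace $\prod_i\tau(z_i)$ by $\tau(z_1)^r$, and we get $\log W=-\varsigma'(u)/u$.

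Now compute $W$ by the localization formula \cite{AB}, which expresses each integral as an integral over the fixed locus against the inverse equivariant Euler class of its normal bundle. The terms $r=0,1$ give $1-t(u)/u$. For $r\ge2$ the fixed locus is the fibre $\CM_{0,r+1}$ over the origin of $\C^r$, of complex codimension $2$. On it $\tau=1$ and $\mu_i=0$, so the integrand does not involve $u$, while the inverse Euler class is $O(u^{-2})$. Hence
\[e^{-\varsigma'(u)/u}=1-t(u)/u+O(u^{-2}).\]
This is \eqref{change}, so $\varsigma'=\varsigma$.
\end{proof}

\begin{remark}
The particular formula \eqref{connection} is immaterial. Consider another rule for the connections which is symmetric in the labels, natural under base change and affine changes of coordinate, and depends only on the points and data within distance $O(\delta)$ of $z_i$. Interpolate linearly between the two rules. The first step of the proof gives a density over the interval, so the two vector fields are conjugate. The definition by sections in \cite{F,R} presupposes smooth moduli spaces with corners, and we do not prove a formal comparison with it.
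\end{remark}

\section{$\NN$-recursion on the big phase space}

\subsection{The space of arcs}
An $R[u]$-linear derivation or algebra map $G$ of $\OQ[u]$ induces one of $\A_\infty$, by $G_\infty y(u)=(Gy)(u)$. Then $G_\infty(f(u))=(Gf)(u)$ for all $f$, so this construction preserves compositions and commutators. In this notation
\[\XX=(D_{s(u)}-u\dd)_\infty .\]
Since $D_t^2=0$ and $[D_t,\dd]=0$, we have $\XX^2=0$.

The operator $\NN$ acts on $R$-linear derivations $Z$ from $\A_\infty$ to any module, by $(\NN Z)y(u)=u\,Zy(u)$. By the Leibniz rule, the same formula holds with any $f\in\OQ[u]$ in place of $y$. Consequently
\begin{equation}\label{natural}
\NN(Z\,G_\infty)=(\NN Z)\,G_\infty,\qquad [G_\infty,\NN Z]=\NN[G_\infty,Z].
\end{equation}
In the first identity $G$ is an algebra map. In the second $G$ is a derivation and $Z$ is a vector field.

For a dg algebra map $\Pi:\A_\infty\to\A$, let $\Der_\Pi$ be the complex of $R$-linear derivations along $\Pi$. We say that $\Pi$ \emph{intertwines $\NN$ and $\tilde N$ up to homotopy} if the two chain maps $\Der\A\to\Der_\Pi$ given by $Y\mapsto\NN(Y\Pi)$ and $Y\mapsto(\tilde NY)\Pi$ are homotopic.

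\subsection{Reconstruction of the descendant differential}
\begin{theorem}\label{reconstruction}
The dg algebra $(\A_\infty,\XX)$ is isomorphic to a stabilization of $(\A,\tilde X)$. The projection $\Pi:\A_\infty\to\A$ intertwines $\NN$ and $\tilde N$ up to homotopy.
\end{theorem}
\begin{proof}
\emph{Replacing $\psi$ by $u$.} Choose $\eta(u)$, with coefficients in $\mm\otimes\Omega^*(V)$, such that $\varsigma(u)-s(u)=d\eta(u)$. For $x\in[0,1]$ put $S(u)=s(u)+d(x\eta(u))=\sum_nS_nu^n$ and
\[\Psi=u-d_u\bigl(x(A+\epsilon)\bigr)=(1-x)u+x\psi-dx\wedge(A+\epsilon).\]
We claim that $\Lambda=\sum_nv^*S_n\,\Psi^n$ is a density over $R[u]\otimes\Omega^*([0,1])$. It is $d_u$-closed because $S_n$ and $\Psi$ are. On $U_j$ we have $\psi=0$ and $A+\epsilon=d\phi_j+(\epsilon+\nu_j)$, which gives (b). Gluing adds $\nu_j$ to the form $A$ of the inner family. This has the same effect on $\Psi$ as adding $\nu_j$ to $\epsilon$, which gives (c).

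At $x=0$ the density is $v^*s(u)$, with differential $D_{s(u)}-u\dd$. At $x=1$ it is $(v^*\varsigma)(\psi)$, with differential $\tilde D-u\dd$. By Lemma \ref{gauge} an $R[u]$-algebra automorphism $G$ conjugates the first to the second. Then $G_\infty$ conjugates $\XX$ to
\[\tilde\XX=(\tilde D-u\dd)_\infty\]
and preserves $\NN$ by \eqref{natural}. It suffices to prove the theorem for $\tilde\XX$.

\smallskip
\emph{Splitting off the extra generators.} Define $\pi:\A_\infty\to\A$ by $q(u)\mapsto q$ and $\hat q(u)\mapsto0$, where we omit orbit indices. Since $\tilde D$ preserves the ideal $(\hat q)$, we have $\pi\tilde\XX=\tilde X\pi$.

For $k\ge1$ put $\bar q_k=\tilde\XX q_k$. The substitution $\hat q_{k-1}\mapsto-\bar q_k$, fixing every $q_k$, is the identity plus a small operator, hence invertible. So $q_0$ and the $q_k,\bar q_k$ with $k\ge1$ are free generators. The latter generate the ideal $\mathcal I=\ker\pi$.

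Let $\mathsf h$ be the odd derivation with $\mathsf h\bar q_k=q_k$ and $\mathsf hq_k=\mathsf hq_0=0$, and put $\mathsf E=[\tilde\XX,\mathsf h]$. Then
\[\mathsf Eq_k=q_k,\qquad \mathsf E\bar q_k=\bar q_k\quad(k\ge1),\qquad \mathsf Eq_0=\mathsf h\tilde\XX q_0\in\mathcal I .\]
The last element has lower weight than $q_0$. Thus $\mathsf E$ is the Euler derivation in the variables $q_k,\bar q_k$ with $k\geq 1$, plus a small operator with values in $\mathcal I$. It is therefore invertible on $\mathcal I$.

The element $q'=q_0-(\mathsf E|_{\mathcal I})^{-1}\mathsf Eq_0$ is killed by $\mathsf E$ and differs from $q_0$ by terms of lower weight. So $q',q_k,\bar q_k$ are free generators, and $\ker\mathsf E$ is the subalgebra generated by the $q'$. This subalgebra is preserved by $\tilde\XX$, which commutes with $\mathsf E$, and $\pi$ maps it isomorphically to $(\A,\tilde X)$. This exhibits the stabilization.

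\smallskip
\emph{Comparing the operators.} Let $e:\A_\infty\to\OQ$ be the algebra map $y(u)\mapsto y$. Expand $e=\pi+e_1+\cdots$ by form degree, so that $e_1$ is a derivation along $\pi$. The derivation $\tilde De-e\tilde\XX$ sends $y(u)$ to $u\,\dd y$. Take its part of form degree one and contract with a vector field $Y$ on $\mathbf Q$:
\[\NN(Y\pi)=(\tilde NY)\pi+\iota_Y\bigl(\mathcal L_{\tilde X}e_1-e_1\tilde\XX\bigr).\]
Put $HY=(-1)^{|Y|+1}\iota_Ye_1$. Since $[\mathcal L_{\tilde X},\iota_Y]=\iota_{[\tilde X,Y]}$, the last term is the boundary of $HY$ in $\Der_\pi$ plus $H[\tilde X,Y]$. So $H$ is the required homotopy, and we take $\Pi=\pi G_\infty$.
\end{proof}

The next corollary expresses the whole descendant theory through the primary vector field and $\NN$ alone.

\begin{corollary}
Let $\XX^{\mathrm{prim}}(\tau)$ be the value of $\XX$ at the point $t(u)=\sum\tau^\alpha\theta_\alpha$ of the small phase space. Then
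\[\XX=\exp\Bigl(\sum_{\alpha,\ n\ge1}s^{\alpha,n}\,\NN^n\frac{\del}{\del\tau^\alpha}\Bigr)\XX^{\mathrm{prim}}(\tau)\Big|_{\tau=s_0}.\]
\end{corollary}
\begin{proof}
Expand $D_{s(u)}$ in \eqref{model} in a Taylor series about $s_0$. Multiplication by $u$ is the action of $\NN$.
\end{proof}

\subsection{Recursion for the descendant vector fields}
\begin{theorem}\label{strict}
The identities $\mathcal L_\XX\NN=0$, $T(\NN)=0$ and \eqref{recursion} hold at chain level. Writing $t(u)=\sum t_nu^n$, the series $s_0$ is determined by $s_0=\sum_{n\ge0}t_ns_0^n/n!$.
\end{theorem}
\begin{proof}
The first identity is \eqref{natural}. The second holds because $\NN$ has constant coefficients.

Write $e^{-s(u)/u}=e^{-s_0/u}P(u)$. Then $P$ and $P^{-1}$ contain only nonnegative powers of $u$, and \eqref{change} reads
\begin{equation}\label{cone}
u\,e^{-s_0/u}P(u)=u-t(u)+O(u^{-1}).
\end{equation}
Multiplying by $e^{s_0/u}$ and taking the coefficient of $u^0$ gives the equation for $s_0$.

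Let $\del_{\alpha,n}=\del/\del t^{\alpha,n}$. Differentiating \eqref{cone} gives
\[(\del_{\alpha,n}s)\,e^{-s_0/u}P=\theta_\alpha u^n+O(u^{-1}).\]
Multiplying by $e^{s_0/u}$ and discarding negative powers gives
\[\del_{\alpha,n}s=P^{-1}\,\theta_\alpha\,[u^ne^{s_0/u}]_+ .\]
Since $[u^ne^{s_0/u}]_+=u[u^{n-1}e^{s_0/u}]_++s_0^n/n!$, we obtain
\[\del_{\alpha,n}s=u\,\del_{\alpha,n-1}s+\sum_\mu C^\mu_{\alpha,n-1}(s_0)\,\del_{\mu,0}s .\]
Write $s(u)=\sum s^\beta(u)\theta_\beta$. By the chain rule in \eqref{model},
\[\XX_{\alpha,n}\,y(u)=\sum_\beta\del_{\alpha,n}s^\beta(u)\,\Bigl(\frac{\del D_t}{\del t^\beta}\Big|_{t=s(u)}y\Bigr)(u),\]
and \eqref{recursion} follows.
\end{proof}

\begin{corollary}\label{unstabilized}
Put $\tilde X_{\alpha,n}=\del_{\alpha,n}\tilde X$. On $\mathbf Q$ itself, on the whole big phase space and modulo $\mathcal L_{\tilde X}$-exact tensors,
\[T(\tilde N)=0,\qquad\tilde X_{\alpha,n}=\tilde N\tilde X_{\alpha,n-1}+\sum_\mu C^\mu_{\alpha,n-1}(s_0)\tilde X_{\mu,0}.\]
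\end{corollary}
\begin{proof}
The first identity is Theorem \ref{torsion} for $\tilde D$. Differentiating $\Pi\XX=\tilde X\Pi$ shows that $\Pi\XX_{\alpha,n}$ and $\tilde X_{\alpha,n}\Pi$ are homologous in $\Der_\Pi$. Let $Y$ be the difference of the two sides of the second identity. By Theorems \ref{reconstruction} and \ref{strict}, $Y\Pi$ is a boundary in $\Der_\Pi$. Compose with the inclusion of $\A$ in its stabilization, which is a dg section of $\Pi$. This shows that $Y$ is a boundary.
\end{proof}

\begin{corollary}
For $m\ge0$ let $\mathsf L_m$ be the vector field on the big phase space given by $\mathsf L_mt(u)=[u^me^{-s(u)/u}]_+$. The $\mathsf L_m$ commute, $\mathsf L_m\XX=0$, and $\mathsf L_m\tilde X$ is exact.
\end{corollary}
\begin{proof}
By \eqref{change}, $\mathsf L_m=\del/\del s^{1,m}$. The differential $D_t$ does not depend on $t^1$, because the fibre integrals of $\theta_1=1$ vanish. So $\mathsf L_m\XX=0$. Exactness follows as in the previous proof.
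\end{proof}

We have $\mathsf L_0t(u)=1-[t(u)/u]_+$ and $\mathsf L_1t(u)=u-t(u)$. So the first two of these constraints are the string and dilaton equations for contact homology (compare \cite{FR1}).

\subsection{Invariance}
\begin{theorem}\label{invariance}
For two choices of contact form, almost complex structure, virtual chains and representatives $\theta_\alpha$, there is a quasi-isomorphism of dg algebras $(\A^+_\infty,\XX^+)\to(\A^-_\infty,\XX^-)$ which strictly intertwines the operators $\NN$.
\end{theorem}
\begin{proof}
First keep the $\theta_\alpha$ fixed. Lemma \ref{square} gives an algebra map $\Phi_t$ that intertwines $D_t^+$ with $D_t^-$ and commutes with $\dd$. Then $\mathbf\Phi=(\Phi_{s(u)})_\infty$ intertwines $\XX^+$ with $\XX^-$. It intertwines the operators $\NN$ by \eqref{natural}.

Modulo $\mm$ we have $\pi^-\mathbf\Phi=\varphi_0\pi^+$, where $\varphi_0$ is the reduction in Proposition \ref{chains}(b). Since $\varphi_0$ and $\pi^\pm$ are quasi-isomorphisms, the cone of $\mathbf\Phi$ is acyclic modulo $\mm$. Choose a contracting homotopy modulo $\mm$ and extend it $R$-linearly. Its commutator with the differential of the cone is the identity modulo $\mm$, hence invertible. So the cone is acyclic.

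Finally, replacing $t$ by $t+d\eta$ is handled by Lemma \ref{gauge} for the density $v^*(t+d(x\eta))$. The resulting isomorphism commutes with $\dd$ and passes to arcs in the same way.
\end{proof}

Theorems \ref{reconstruction}, \ref{strict} and \ref{invariance} are parts (i), (ii) and (iii) of the Main Theorem.

\end{document}
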